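\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pri}{\mathfrak{p}}
\newcommand{\pribar}{\overline{\mathfrak{p}}}
\newcommand{\eps}{\varepsilon}
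\newcommand{\hc}[1]{\mathrm{H}^{#1}_{\mathrm{c}}}
\newcommand{\Gp}{\mathrm{Gal}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mel}{\mathrm{Mel}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\fnew}{f_{\mathrm{new}}}
\newcommand{\gnew}{g_{\mathrm{new}}}
\DeclareMathOperator{\Spm}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[$p$-irregular forms and Cramer's rule]{Families of $p$-adic $L$-functions at $p$-irregular forms: a proof by Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be the $p$-stabilisation of a newform of weight at least $2$ whose Hecke polynomial at $p$ has a double root. Betina and Williams attached $p$-adic $L$-functions to the Coleman family through $f$, and to its base-change to an imaginary quadratic field in which $p$ splits, and proved $p$-adic Artin formalism for them. Their route was to show first that the eigencurves are Gorenstein at $f$. We give a short proof that bypasses this step. The required family of eigenclasses is written down directly, as a vector of minors of the eigenvalue equations. The argument treats both base fields, and regular and irregular forms, in the same way.

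In an appendix we also recover Gorensteinness, without Galois representations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fnew\in S_{k+2}(\Gamma_0(M))$ be a newform, where $k\geq 0$ and $p\nmid M$. Let $\alpha,\beta$ be the roots of
\[
X^2-a_p(\fnew)X+p^{k+1},
\]
and let $f=\fnew(z)-\beta\fnew(pz)$ be the $p$-stabilisation with $U_p$-eigenvalue $\alpha$, of level $N=Mp$. In Iwasawa theory one often needs the $p$-adic $L$-function of $f$ to move analytically along a Coleman family. The usual constructions rely on the eigencurve being \'etale over weight space at $f$, or at least smooth there. Neither input is available when $\fnew$ is \emph{$p$-irregular}, meaning that $\alpha=\beta$. Such forms are expected not to exist, and in weight $2$ they do not \cite{CE98}, but unconditional results have to allow for them.

Betina and Williams \cite{BW21} dealt with this case, for use in Wan's work on the Iwasawa Main Conjecture. We give a simpler proof of their theorems. It rests on two observations about the eigenvalue equations in a family of overconvergent modular symbols:
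\begin{itemize}
\item at $f$, they have at most a line of solutions;
\item at a Zariski-dense set of classical points, they have a non-zero solution.
\end{itemize}
Cramer's rule then supplies a solution over the whole family that does not vanish at $f$.

\subsection{Interpolation in families}
Throughout we assume that
\[
h:=v_p(\alpha)<k+1.
\]
In statements about base-change, $F$ is an imaginary quadratic field in which $p$ splits, with discriminant prime to $M$ as in \cite{BW21}, and we assume that $f$ does not have CM by $F$. Both assumptions on $f$ are automatic for irregular forms: these have $h=(k+1)/2$, whereas a form with CM by $F$ has slope $0$ or $k+1$.

Let $V$ be an affinoid neighbourhood of the point $x_f$ attached to $f$ in the Coleman--Mazur eigencurve of tame level $\Gamma_0(M)$. A point is \emph{classical} if it comes from an eigenform $g\in S_{\ell+2}(\Gamma_0(N))$ with $\ell\geq0$. We write $\cD(G,R)$ for the $R$-valued locally analytic distributions on $G$, and $\Gp(F)$ for the Galois group of the maximal abelian extension of $F$ unramified outside $p\infty$.

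\begin{thmintro}\label{thm:A}
If $V$ is small enough, then for each sign there is a distribution $L_p^\pm(V)\in\cD(\Zp^\times,\cO(V))$ such that, for every classical point $y\in V$ with associated form $g$,
\[
L_p^\pm(V,y)=c_g^\pm L_p^\pm(g)\qquad\text{for some }c_g^\pm\in\Qpb^\times.
\]
\end{thmintro}

\begin{thmintro}\label{thm:B}
If $V$ is small enough, then there is a distribution $L_p(V_{/F})\in\cD(\Gp(F),\cO(V))$ such that, for every classical point $y\in V$ with associated form $g$ and base-change $g_{/F}$,
\[
L_p(V_{/F},y)=c_g' L_p(g_{/F})\qquad\text{for some }c_g'\in\Qpb^\times.
\]
\end{thmintro}

The periods at $f$ can be taken to be $1$. Each distribution is unique once its periods are fixed, and near $x_f$ a change of periods multiplies it by a unit (Proposition \ref{prop:unique}). The Amice transform turns these distributions into rigid analytic functions of two and three variables respectively.

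\subsection{Factorisation and local geometry}
Let $\eta$ be the quadratic character of $F/\Q$, and let $L_p^{\cyc}(f_{/F})$ be the push-forward of $L_p(f_{/F})$ along the norm $\Gp(F)\to\Zp^\times$. With complex periods normalised as in \S\ref{sec:artin}, we have:

\begin{thmintro}\label{thm:C}
The distributions $L_p^{\cyc}(f_{/F})$ and $L_p(f)L_p(f\otimes\eta)$ are equal.
\end{thmintro}

The following result is the foundation of \cite{BW21}. It plays no part in our proofs of Theorems \ref{thm:A}--\ref{thm:C}, but it too has a short proof.

\begin{thmintro}\label{thm:D}
If $\fnew$ is $p$-irregular, then the Coleman--Mazur eigencurve at $f$, and the parallel weight Bianchi eigencurve at $f_{/F}$, are local complete intersections, and so Gorenstein.
\end{thmintro}

\subsection{Comparison with earlier work}
For irregular forms, Theorems \ref{thm:A}--\ref{thm:C} and Gorensteinness are due to Betina and Williams. For regular forms, Theorem \ref{thm:A} goes back to Mazur, Kitagawa, Greenberg--Stevens, Stevens, Panchishkin and Emerton (see the introduction of \cite{Bel12}), and Theorems \ref{thm:B} and \ref{thm:C} are due to Barrera Salazar and Williams \cite{BSW21}. Our contribution is the proof.

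The difficulty over $F$ is that cusp forms occur in $\hc2$, so that specialisation of $\hc1$ to the weight of $f$ need not be surjective. In \cite{BW21} the image is shown to have dimension $2$ or $4$, and Gorensteinness is deduced from this. The argument uses $p$-adic Langlands functoriality, deformations of Galois representations, the characterisation of the image of base-change, the \'etaleness theorem of \cite{BSW21}, and a form of Hida duality proved with non-vanishing $L$-values. We need none of these. At the weight of $f$ we use only that specialisation is \emph{injective}, and the dimension of its image never enters the construction.

The closest earlier idea is Bella\"iche's. Over $\Q$, he views the $p$-adic $L$-function through the dual of the module of symbols \cite[Rem.~4.16]{Bel12}. His notion of a good point \cite[Ch.~8]{Bel21} singles out one-dimensionality of the eigenspace as the condition making this dual free of rank one over the Hecke algebra. Together with his comparison of eigencurves, this gives another route to Theorem \ref{thm:A}. We use the same condition, but solve the eigenvalue equations directly over $V$. The construction then needs no eigencurve of modular symbols and no map between eigencurves, and it applies unchanged over $F$.

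Transferring Hecke eigenvalues through a dense set of classical points is an idea of Chenevier \cite{Che05}. The deduction of uniqueness and of Theorem \ref{thm:C} from the existence of families follows the strategy of \cite{BSW21}. The sources of the appendix are credited there.

\subsection*{Structure of the paper}
Sections \ref{sec:classical} and \ref{sec:single} collect standard facts about a single form. The new argument is in \S\ref{sec:families}. We deduce Theorems \ref{thm:A} and \ref{thm:B} in \S\ref{sec:multi} and Theorem \ref{thm:C} in \S\ref{sec:artin}. Theorem \ref{thm:D} is proved in Appendix \ref{app}.

\section{Classical eigenspaces}\label{sec:classical}

\subsection{Notation}\label{sec:notation}
Fix an isomorphism $\C\cong\Qpb$ and a finite extension $L/\Q_p$, which we enlarge freely. Let $K$ be $\Q$ or $F$. The symbol $\eps$ is a sign if $K=\Q$, and is to be ignored if $K=F$. Let $\bH$ be the polynomial ring on the Hecke operators $T_v$ (for $v\nmid N$) and $U_\pri$ (for $\pri\mid p$) of $\GL_2/K$, and put $U_p=\prod_{\pri|p}U_\pri$. Let $S_\ell^{\Q}=S_{\ell+2}(\Gamma_0(N))$, and let $S_\ell^F$ be the space of Bianchi cusp forms of weight $(\ell,\ell)$ and level $U_0(N)$.

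Let $g\in S_\ell^{\Q}$ be a $p$-stabilisation, with $U_p$-eigenvalue $\alpha_g$, of a newform $\gnew$ of level $M'\mid M$. If $K=F$, suppose that $g$ does not have CM by $F$. The base-change of $\gnew$ to $K$ is a cuspidal representation $\pi$ \cite{Lan80}. Its conductor is $M'\cO_K$, because the primes dividing $M$ are unramified in $K$. The eigenvalues of $g_{/K}$ are as follows, where $q$ is the rational prime below $v$:
\begin{equation}\label{eq:bc}
U_\pri\mapsto\alpha_g,\qquad
T_v\mapsto\begin{cases}a_q(g)&\text{if }\Nm v=q,\\ a_q(g)^2-2q^{\ell+1}&\text{if }\Nm v=q^2.\end{cases}
\end{equation}
For an $\bH$-module $W$, we write $W[g]$ for the corresponding eigenspace and $W_g$ for the generalised eigenspace.

\subsection{Multiplicity one}
The following is the usual calculation with oldforms (compare \cite{CE98} and \cite[\S2]{BW21}). Only part (i) is used outside the appendix.

\begin{lemma}\label{lem:old}
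Let $g$ be as above.
\begin{enumerate}
\item[(i)] The space $S_\ell^K[g]$ is non-zero. It is a line if and only if $M'=M$.
\item[(ii)] On $(S_\ell^K)_g$, each $T_v$ is a scalar and $(U_\pri-\alpha_g)^2=0$. We have $U_\pri=\alpha_g$ on this space if and only if $\gnew$ is $p$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
By strong multiplicity one, only $\pi$ contributes to $(S_\ell^K)_g$. By newvector theory \cite{Cas73}, the $\pi$-part of $S_\ell^K$ is $W^p\otimes\bigotimes_{\pri|p}W_\pri$, where $\dim W^p$ is the number of ideals dividing $(M/M')\cO_K$ and each $W_\pri$ is a plane. The $T_v$ act by scalars. Since $K_\pri=\Q_p$, the operator $U_\pri$ acts through the factor $W_\pri$ by the matrix
\[
\begin{pmatrix}a_p(\gnew)&1\\-p^{\ell+1}&0\end{pmatrix}
\]
of $U_p$ on $\gnew(z),\gnew(pz)$. This matrix is not scalar, so its $\alpha_g$-eigenspace is a line, whether or not $\alpha_g$ is a double root. Both claims follow.
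\end{proof}

\section{Overconvergent cohomology for a single form}\label{sec:single}

\subsection{Coefficients and control}
We use the conventions of \cite{PS11,Wil17} and \cite[\S2]{BSW21}. Let $Y_N$ be the locally symmetric space of $\GL_2/K$ of level $U_0(N)$. Given an affinoid $L$-algebra $R$ and a continuous character $\mu:\Zp^\times\to R^\times$, let $\cD_\mu=\cD(\cO_K\otimes\Zp,R)$, with the action dual to
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}\cdot\phi(z)=\mu\big(\Nm_{K/\Q}(a+cz)\big)\,\phi\Big(\frac{b+dz}{a+cz}\Big).
\]
This defines a local system $\sD_\mu$ on $Y_N$, and $\bH$ acts $R$-linearly on its cohomology. In degree one we obtain modular symbols:
\begin{equation}\label{eq:symb}
\hc1(Y_N,\sD_\mu)\cong\bigoplus_i\Hom_{\Gamma_i}\big(\mathrm{Div}^0(\mathbf{P}^1(K)),\cD_\mu\big),
\end{equation}
with one arithmetic group $\Gamma_i$ for each component of $Y_N$. For $K=\Q$, a superscript $\pm$ denotes an eigenspace of the involution $\mathrm{diag}(1,-1)$. We identify an integer $\ell$ with the character $z\mapsto z^\ell$.

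Let $g$ be as in \S\ref{sec:notation}, with $v_p(\alpha_g)<\ell+1$. The control theorem \cite{PS11,Wil17,BSW19} identifies the generalised $g$-eigenspaces of $\hc1$ with overconvergent and with algebraic coefficients. Combined with the Eichler--Shimura--Harder isomorphism \cite{Har87,Hid94}, it gives an isomorphism of $\bH$-modules
\begin{equation}\label{eq:control}
\big(\hc1(Y_N,\sD_\ell)^\eps\otimes_L\Qpb\big)_g\cong(S_\ell^K)_g.
\end{equation}
If $M'=M$, the eigenspace on the left is therefore a line. It is spanned by the lift $\Phi_g^\eps$ of the classical symbol of $g_{/K}$, divided by a complex period $\Omega^\eps_{g_{/K}}$.

\subsection{The Mellin transform}\label{sec:mellin}
Evaluating a symbol at $\{0\}-\{\infty\}$, restricting to the units and summing over components gives a map
\[
\Mel:\hc1(Y_N,\sD_\mu)\longrightarrow\cD(\Gp(K),R),
\]
where $\Gp(\Q)=\Zp^\times$; see \cite[\S2.4]{BSW21}. It is $R$-linear and commutes with change of $R$. When $M'=M$, the $p$-adic $L$-function of $g_{/K}$ is
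\[
L_p^\eps(g_{/K})=\Mel(\Phi_g^\eps).
\]
Over $\Q$, the distribution $L_p^\pm(g)$ vanishes on characters with $\phi(-1)=\mp1$, and we put $L_p(g)=L_p^+(g)+L_p^-(g)$.

Let $\chi\neq1$ be a Dirichlet character of $p$-power conductor, and let $0\leq j\leq\ell$. By \cite[Prop.~6.5]{PS11} and \cite[Thm.~7.4]{Wil17}, the value of $L_p(g_{/K})$ at $(\chi z^j)\circ\Nm_{K/\Q}$ is an explicit non-zero multiple of $L(g_{/K},\chi^{-1}\circ\Nm_{K/\Q},j+1)$.

\begin{lemma}\label{lem:nonzero}
For all but finitely many such $\chi$, the value of $L_p(f_{/K})$ at $(\chi z^k)\circ\Nm_{K/\Q}$ is non-zero. In particular $L_p^\eps(f_{/K})\neq0$.
\end{lemma}

\begin{proof}
It is enough that $L(\fnew,\chi^{-1},k+1)\neq0$ and, if $K=F$, that $L(\fnew\otimes\eta,\chi^{-1},k+1)\neq0$. The integer $k$ is even. If $k\geq2$, the Euler products converge absolutely at $k+1$. If $k=0$, we use Rohrlich's theorem \cite{Roh84}: for a weight $2$ newform of level prime to $p$, only finitely many twists of $p$-power conductor have vanishing central value.
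\end{proof}

\section{Eigenclasses in families}\label{sec:families}

Let $\Sigma=\Spm(\Lambda)$ be a closed disc about $k$ in weight space, with universal character $\chi_\Sigma:\Zp^\times\to\Lambda^\times$. The ring $\Lambda$ is a principal ideal domain. For $\mu\in\Sigma$, let $w_\mu$ generate the corresponding maximal ideal. We take $\Sigma$ small enough for the standard facts in \S\ref{sec:spec} and \S\ref{sec:coleman} to hold, and then keep it fixed.

\subsection{Specialisation}\label{sec:spec}
Write $\cD_\Sigma=\cD_{\chi_\Sigma}$, so that $\cD_\Sigma/w_\mu\cD_\Sigma=\cD_\mu$. The groups $\hc{i}(Y_N,\sD_\Sigma)$ and $\hc{i}(Y_N,\sD_\mu)$ have slope $\leq2h$ decompositions for $U_p$. Their slope $\leq 2h$ parts are finitely generated over $\Lambda$, and passing to these parts preserves exact sequences (\cite[\S\S2.3, 3.1]{Han17}; see also \cite{Urb11}). Put
\[
\cM=\hc1(Y_N,\sD_\Sigma)^{\eps,\leq2h},\qquad\cM_\mu=\hc1(Y_N,\sD_\mu)^{\eps,\leq2h}.
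\]

\begin{lemma}\label{lem:spec}
The $\Lambda$-module $\cM$ is finite free. The $\bH$-equivariant map $\cM/w_\mu\cM\to\cM_\mu$ is injective for every $\mu\in\Sigma$, and bijective for all but finitely many $\mu$.
\end{lemma}

\begin{proof}
Since $\cD_\Sigma$ is torsion-free, so is $\cM$, by \eqref{eq:symb}. Hence $\cM$ is free. The cohomology of $0\to\cD_\Sigma\xrightarrow{w_\mu}\cD_\Sigma\to\cD_\mu\to0$ gives an exact sequence
\[
0\longrightarrow\cM/w_\mu\cM\longrightarrow\cM_\mu\longrightarrow\hc2(Y_N,\sD_\Sigma)^{\eps,\leq2h}[w_\mu]\longrightarrow0.
\]
A finitely generated $\Lambda$-module has torsion at only finitely many maximal ideals.
\end{proof}

\subsection{The Coleman family}\label{sec:coleman}
We recall the local construction of the eigencurve \cite{Col97,CM98,Buz07}. There is a finite free $\Lambda$-module $\cS$ of families of overconvergent cusp forms such that, if $A\subset\End_\Lambda(\cS)$ is the $\Lambda$-algebra generated by $U_p$ and the $T_q$ with $q\nmid N$, then:
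\begin{itemize}
\item $\Spm(A)$ is a neighbourhood of $x_f$ on which $U_p$ has constant slope $h$, and $x_f$ is its only point above $k$;
\item $A$ is reduced \cite[Prop.~3.9]{Che05};
\item every point above an integer $\ell>h-1$ is classical, and $\cS/w_k\cS\cong S_{k+2}(\Gamma_0(N),L)_f$, by Coleman's classicality theorem \cite{Col96}.
\end{itemize}
We write $\mathbf{a}_p,\mathbf{a}_q\in A$ for the images of $U_p$ and $T_q$.

From now on $V\subset\Spm(A)$ is the preimage of a smaller closed disc about $k$, and \emph{shrinking} $V$ means shrinking that disc. Since $A$ is finite over $\Lambda$, we can in this way avoid any Zariski-closed subset of $\Spm(A)$ that does not contain $x_f$. Let $Z\subset V(\Qpb)$ be the set of points above integers $\ell\geq0$ with $\ell\neq k$. Both $\Spm(A)$ and $V$ are reduced, and finite flat over a disc. Each of their irreducible components is thus a curve containing infinitely many points of $Z$. So, however far we shrink,
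\begin{equation}\label{eq:dense}
\text{an element of $A$ or of $\cO(V)$ that vanishes on $Z$ is zero.}
\end{equation}

Shrink $V$ so that the weight $\ell$ of every $y\in Z$ satisfies
\begin{equation}\label{eq:good}
\ell>2h\qquad\text{and}\qquad\cM/w_\ell\cM=\cM_\ell.
\end{equation}
The classical points of $V$ are then $x_f$ and the points of $Z$. In weight $\ell+2$, forms that are new at $p$ have slope $\ell/2$, and irregular forms have slope $(\ell+1)/2$. Hence each $y\in Z$ comes from a $p$-stabilisation $g$ of a $p$-regular newform of level dividing $M$. If $K=F$, there is an inert prime $q\nmid N$ with $a_q(f)\neq0$, as $f$ does not have CM by $F$. We shrink $V$ to avoid the zeros of $\mathbf{a}_q$, so that no such $g$ has CM by $F$. Lemma \ref{lem:old} and \eqref{eq:control} now apply at every classical point of $V$.

Finally, the eigenvalues \eqref{eq:bc} are interpolated by the homomorphism $\theta:\bH\to A$ given by
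\[
\theta(U_\pri)=\mathbf{a}_p,\qquad
\theta(T_v)=\begin{cases}\mathbf{a}_q&\text{if }\Nm v=q,\\ \mathbf{a}_q^2-2q\chi_\Sigma(q)&\text{if }\Nm v=q^2.\end{cases}
\]

\subsection{Solving the eigenvalue equations}

\begin{proposition}\label{prop:main}
There is a class $\Phi_V^\eps\in\cM\otimes_\Lambda A$ satisfying
\begin{equation}\label{eq:system}
(T\otimes1-1\otimes\theta(T))\,\Phi_V^\eps=0\qquad\text{for all }T\in\bH,
\end{equation}
with the following property. After shrinking $V$, the form $g$ attached to any classical point $y\in V$ is new at $M$, and
\[
\Phi_V^\eps(y)=c_g^\eps\,\Phi_g^\eps\qquad\text{for some }c_g^\eps\in\Qpb^\times.
\]
\end{proposition}

\begin{proof}
Choose a basis $\cM\cong\Lambda^r$. Then \eqref{eq:system} is a system of homogeneous linear equations $e\cdot\Phi=0$ in an unknown $\Phi\in A^r$, where $e$ runs over a set $E\subset A^r$ of rows. At a classical point $y$, of weight $\ell$ and with form $g$, the solutions of the specialised system form the space
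\[
\mathrm{Sol}(y)=\big((\cM/w_\ell\cM)\otimes_L\Qpb\big)[g]\ \subset\ (\cM_\ell\otimes_L\Qpb)[g]\ \cong\ S_\ell^K[g].
\]
Here we used Lemma \ref{lem:spec}, the isomorphism \eqref{eq:control}, and the fact that $g_{/K}$ has $U_p$-slope $[K:\Q]h\leq2h$. For $y\in Z$ the inclusion is an equality, by \eqref{eq:good}. Lemma \ref{lem:old}(i) therefore gives
\[
\dim\mathrm{Sol}(x_f)\leq1,\qquad\text{and}\qquad\mathrm{Sol}(y)\neq0\ \text{ for all }y\in Z.
\]

The second statement shows that $r\geq1$. By the first, there are $e_1,\dots,e_{r-1}\in E$ that are linearly independent at $x_f$. Define $\Phi_V^\eps\in A^r$ by
\begin{equation}\label{eq:cramer}
e\cdot\Phi_V^\eps=\det(e,e_1,\dots,e_{r-1})\qquad\text{for all }e\in A^r.
\end{equation}
Its coordinates are the signed maximal minors of the matrix with rows $e_i$ (if $r=1$, then $\Phi_V^\eps=1$). Thus $\Phi_V^\eps(y)\neq0$ exactly when the $e_i$ are independent at $y$, and in particular $\Phi_V^\eps(x_f)\neq0$.

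Now let $e\in E$. At each $y\in Z$ the $r$ equations $e,e_1,\dots,e_{r-1}$ have a common non-zero solution, so the determinant \eqref{eq:cramer} vanishes at $y$. By \eqref{eq:dense} it is zero. This proves \eqref{eq:system}.

Shrink $V$ so that $\Phi_V^\eps$ vanishes nowhere on it. At a classical point $y\in V$ the $e_i$ are then independent, so $\mathrm{Sol}(y)$ is the line spanned by $\Phi_V^\eps(y)$. If $y\in Z$, it follows that $S_\ell^K[g]$ is a line, and so $g$ is new at $M$ by Lemma \ref{lem:old}(i). The same holds at $x_f$ by hypothesis. In both cases $\Phi_V^\eps(y)$ is a non-zero vector in the line spanned by $\Phi_g^\eps$.
\end{proof}

After scaling by an element of $L^\times$, we may assume that $c_f^\eps=1$.

\begin{remark}
Shrink $V$ to avoid all the exceptional weights $\mu\neq k$ of Lemma \ref{lem:spec}. The last paragraph of the proof then shows that $\Phi_V^\eps(y)$ spans the overconvergent eigenspace at \emph{every} $y\in V$. This includes the points attached to forms with a nebentypus at $p$.
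\end{remark}

\section{The two- and three-variable $p$-adic $L$-functions}\label{sec:multi}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Extend the Mellin transform $A$-linearly to $\cM\otimes_\Lambda A$, and define
\[
L_p^\eps(V_{/K}):=\Mel(\Phi_V^\eps)\in\cD(\Gp(K),A).
\]
We use the same notation for its restriction to $V$. Since $\Mel$ commutes with specialisation, Proposition \ref{prop:main} gives
\[
L_p^\eps(V_{/K},y)=\Mel\big(\Phi_V^\eps(y)\big)=c_g^\eps\,\Mel(\Phi_g^\eps)=c_g^\eps\,L_p^\eps(g_{/K})
\]
at every classical $y\in V$. For $K=\Q$ this is Theorem \ref{thm:A}. For $K=F$, where we write $c_g'$ for the period, it is Theorem \ref{thm:B}.
\end{proof}

\begin{proposition}\label{prop:unique}
Suppose that $\cL'\in\cD(\Gp(K),\cO(V))$ specialises at every classical point to $b_gL_p^\eps(g_{/K})$, with $b_g\neq0$. If $b_g=c_g^\eps$ for all $g$, then $\cL'=L_p^\eps(V_{/K})$. In general, after shrinking $V$, we have $\cL'\in\cO(V)^\times\cdot L_p^\eps(V_{/K})$.
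\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:dense}. Put $\cL=L_p^\eps(V_{/K})$. By Lemma \ref{lem:nonzero}, there is a locally analytic function $\psi$ on which $L_p^\eps(f_{/K})$ is non-zero. After shrinking $V$, both $\cL(\psi)$ and $\cL'(\psi)$ are units. For any $\phi$, the function $\cL'(\phi)\cL(\psi)-\cL'(\psi)\cL(\phi)$ vanishes on $Z$, and so is zero. Hence $\cL'=\cL'(\psi)\cL(\psi)^{-1}\cL$.
\end{proof}

\section{$p$-adic Artin formalism}\label{sec:artin}

Take $\Sigma$ and $V$ small enough for both fields and both signs. Over $\Q$ there is also a twisted Mellin transform $\Mel^\eta$ \cite[\S7.1]{BSW21}, which is again linear and compatible with specialisation, and $L_p(g\otimes\eta):=\Mel^\eta(\Phi_g^++\Phi_g^-)$. As $\eta$ is odd, only $\Phi_g^\mp$ contributes to its value at a character with $\phi(-1)=\pm1$. For a classical point of $V$, with form $g$ of weight $\ell+2$, put
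\[
P_g=L_p^{\cyc}(g_{/F}),\qquad Q_g=L_p(g)L_p(g\otimes\eta).
\]
The product is convolution, so it multiplies values at characters.

We recall the comparison of these two distributions from \cite[\S\S7.2--7.3]{BSW21}. Both have order at most $2h$. Moreover, one can take $\Omega_{g_{/F}}$ to be an algebraic multiple of $\Omega_g^+\Omega_g^-$ in such a way that
\begin{equation}\label{eq:critical}
P_g(\chi z^j)=Q_g(\chi z^j)\qquad\text{for all $\chi\neq1$ of $p$-power conductor and $0\leq j\leq\ell$.}
\end{equation}
This is the complex identity $L(g_{/F},\chi\circ\Nm_{F/\Q},s)=L(g,\chi,s)L(g,\chi\eta,s)$ inserted into the interpolation formulas, a calculation with Gauss sums in which regularity plays no role. We use these periods.

\begin{proof}[Proof of Theorem \ref{thm:C}]
A distribution on $\Zp^\times$ of order less than $\ell+1$ is determined by the values in \eqref{eq:critical} \cite{AV75,Vis76}. So $P_g=Q_g$ at every point of $Z$, by \eqref{eq:good}. For a character $\phi$ of $\Zp^\times$, which we may assume to be $L$-valued, consider the elements
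\[
P(\phi)=L_p(V_{/F})(\phi\circ\Nm_{F/\Q}),\qquad
Q(\phi)=\Mel(\Phi_V^++\Phi_V^-)(\phi)\cdot\Mel^\eta(\Phi_V^++\Phi_V^-)(\phi)
\]
of $A$. At a classical point they take the values $c_g'P_g(\phi)$ and $c_g^+c_g^-Q_g(\phi)$, whatever the parity of $\phi$. For any two characters $\phi$ and $\psi$, the element $P(\phi)Q(\psi)-P(\psi)Q(\phi)$ therefore vanishes on $Z$, and so is zero. Evaluating it at $x_f$ gives
\[
P_f(\phi)Q_f(\psi)=P_f(\psi)Q_f(\phi).
\]
By Lemma \ref{lem:nonzero} and \eqref{eq:critical}, we can choose $\psi=\chi z^k$ with $P_f(\psi)=Q_f(\psi)\neq0$. Then $P_f(\phi)=Q_f(\phi)$ for every character $\phi$, and hence $P_f=Q_f$.
\end{proof}

\appendix

\section{Hida duality and Gorensteinness}\label{app}

In this appendix $\fnew$ is $p$-irregular. Put $w=w_k$, and let $R=L[[w]]$ be the completion of $\Lambda$ at $k$.

\subsection{Duality from multiplicity one}
The following use of Nakayama's lemma is familiar from work of Mazur \cite{Maz77}; see also \cite{EPW06,Bel21}. At $f$, it takes the place of the pairing constructed in the appendix of \cite{BW21}. That pairing also exists at critical points, which we do not consider.

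\begin{lemma}\label{lem:dual}
Let $W$ be a finite free $R$-module, and let $C\subset\End_R(W)$ be a commutative local $R$-algebra with maximal ideal $\m$ and residue field $L$. If $\dim_L(W/wW)[\m]\leq1$, then $\Hom_R(W,R)\cong C$ as $C$-modules. In particular, $C/wC$ acts faithfully on $W/wW$.
\end{lemma}

\begin{proof}
The quotient of $\Hom_R(W,R)$ by $\m$ is dual to $(W/wW)[\m]$. So $\Hom_R(W,R)$ is a cyclic $C$-module by Nakayama's lemma. It is also faithful, and hence free of rank one. Reducing modulo $w$ identifies $C/wC$ with the dual of $W/wW$.
\end{proof}

Apply this to the local ring $\widehat A=A\otimes_\Lambda R$ acting on $\cS\otimes_\Lambda R$. By Lemma \ref{lem:old}, we find that $\widehat A/w\widehat A\cong L[X]/(X^2)$ with $X=\mathbf{a}_p-\alpha$. Hence
\begin{equation}\label{eq:basis}
1\text{ and }\mathbf{a}_p-\alpha\text{ form an $R$-basis of }\widehat A.
\end{equation}

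\subsection{The local rings}
Let $B$ be the image of $\bH\otimes\Lambda$ in $\End_\Lambda(\cM)$. For $K=F$, the affinoid $\Spm(B)$ is by definition a local piece of the parallel weight Bianchi eigencurve. If $t\in\bH\otimes\Lambda$ kills $\cM$, then $\theta(t)\Phi_V^\eps=0$ by \eqref{eq:system}, so $\theta(t)$ vanishes on $Z$ and is zero. Thus $\theta$ induces a map of $\Lambda$-algebras $B\to A$, and $f_{/K}$ defines a maximal ideal $\m_f\subset B$.

Let $\bT$ be the completion of $B$ at $\m_f$. It is a direct factor of $B\otimes_\Lambda R$, so it is finite free over $R$, and it acts faithfully on the finite free $R$-module $W=\cM\otimes_B\bT$. The next result contains Theorem \ref{thm:D}. The idea of excluding rank $3$ by complex conjugation is taken from \cite{BW21}.

\begin{theorem}
The ring $\bT$ is a complete intersection, and $W$ is free of rank one over $\bT$. If $K=\Q$, then $\theta:\bT\to\widehat A$ is an isomorphism.
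\end{theorem}

\begin{proof}
By Lemma \ref{lem:spec} and \eqref{eq:control}, the space $(W/wW)\otimes_L\Qpb$ embeds in $(S_k^K)_f$. Lemma \ref{lem:dual} therefore applies, and gives $W\cong\Hom_R(\bT,R)$. This module is free of rank one as soon as $\bT$ is Gorenstein. Since $w$ is not a zero-divisor, it suffices for the first two claims to show that $\bT/w\bT$ is a complete intersection.

If $K=\Q$, then Lemmas \ref{lem:dual} and \ref{lem:old}(ii) show that $1$ and $U_p-\alpha$ span $\bT/w\bT$, and so span $\bT$ over $R$. By \eqref{eq:basis}, the map $\theta$ is an isomorphism, and $\bT/w\bT\cong L[X]/(X^2)$.

If $K=F$, the same lemmas show that $\bT/w\bT$ is a quotient of $L[X,Y]/(X^2,Y^2)$, where $X=U_\pri-\alpha$ and $Y=U_{\pribar}-\alpha$. The quotients of dimension $1$, $2$ and $4$ are complete intersections. Every non-zero ideal contains $XY$, so the only other possibility is $L[X,Y]/(X,Y)^2$. Suppose that this occurs. Then $\bT$ has the $R$-basis $1,X,\delta$, where
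\[
\delta=U_\pri-U_{\pribar}.
\]
By \eqref{eq:basis}, the kernel of $\theta:\bT\to\widehat A$ is $R\delta$. In particular $\delta^2=a\delta$ for some $a\in R$.

The level and the weight are invariant under complex conjugation. Conjugation thus acts $\Lambda$-linearly on $\cM$, exchanging $T_v$ with $T_{\overline v}$ and $U_\pri$ with $U_{\pribar}$. It preserves $\m_f$, and so induces an $R$-algebra automorphism of $\bT$ sending $\delta$ to $-\delta$. Hence $\delta^2=-a\delta$ as well, and $\delta^2=0$.

Let $J=\ker(\theta:B\to A)$. Then $J\bT\subset R\delta$, so $J^2\bT=0$, and there exists $s\in B\smallsetminus\m_f$ with $sJ^2=0$. Let $\ell$ be the weight of a point of $Z$, and let $\xi:B\to\Qpb$ be a system of eigenvalues occurring in $(\cM/w_\ell\cM)\otimes_L\Qpb$. There are two cases.
\begin{itemize}
\item If $\xi(s)=0$, then $s^r$ kills the generalised $\xi$-eigenspace, where $r$ is the rank of $\cM$.
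\item If $\xi(s)\neq0$, then $\xi(J)=0$. As $A$ is a finite extension of $B/J$, the map $\xi$ extends to a point of $\Spm(A)$ above $\ell$, which lies in $Z$. The associated form is regular, so $\delta$ kills the generalised $\xi$-eigenspace by \eqref{eq:control} and Lemma \ref{lem:old}(ii).
\end{itemize}
The matrix of $s^r\delta$ on $\cM\cong\Lambda^r$ therefore vanishes at infinitely many weights, and so is zero. Since $s$ is a unit in $\bT$, we get $\delta=0$ in $\bT$. This is impossible, as $\delta$ belongs to a basis.
\end{proof}

\end{document}
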